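\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\cse}{cse}
\DeclareMathOperator{\ccd}{ccd}
\DeclareMathOperator{\cbe}{cbe}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NIG}{\mathrm{NIG}}
\newcommand{\Ad}{\mathrm{Ad}}

\title{An Optimal Local Criterion for Cosystolic Expansion\\ of Sheaves on Posets}
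\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First and Kaufman proved that a sheaf on a poset is a cosystolic expander if its links are coboundary expanders and certain graphs attached to the poset expand. When the links have coboundary expansion $\eps$, their lower bounds in dimension $k$ are of order $\eps^{2^{k+1}-1}$ for the cocycle distance and $\eps^{2^{k+2}-1}$ for the cosystolic expansion, and the graphs need an expansion parameter as small as $\eps^{2^{k+1}}$. We replace these three quantities by $\eps^{k+1}$, $\eps^{k+2}$ and $\eps$, assuming coboundary expansion only for links of vertices, and we show that all three are optimal. The linear condition on the graphs also improves the theorem of Dikstein and Dinur on simplicial complexes with constant coefficients.

We use a slightly stronger notion of graph expansion than First and Kaufman do. It holds for spectral expanders, and it follows from their notion whenever the degrees are at least a constant times $1/\eps$. Some strengthening is unavoidable: without it, the exponent in the distance criterion must grow exponentially with $k$.
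\end{abstract}

\section{Overview}

\subsection{General}

Local criteria for cosystolic expansion go back to Kaufman, Kazhdan and Lubotzky \cite{KKL} and to Evra and Kaufman \cite{EK}, who treated simplicial complexes with constant coefficients. First and Kaufman \cite{FK} extended them to arbitrary sheaves on graded posets, which is the setting needed for locally testable codes. Such a criterion has three quantitative features: the bound on the cocycle distance $\ccd_k$, the bound on the cosystolic expansion $\cse_k$, and the amount of graph expansion that it requires. This paper determines the correct order of all three, for each fixed $k$.

\subsection{A Criterion for Cosystolic Expansion}

Full definitions are in Sections~\ref{sec:prelim} and~\ref{sec:mixing}. Let $X$ be a weighted $d$-poset, for instance a pure simplicial or cube complex, and let $X_z$ be its link at a face $z$. For $\dim z<i\le j<t$, the \emph{no-intersection graph} $\NIG^{i,j,t}_z(X)$ has the $i$-faces and $j$-faces above $z$ as vertices. Each $t$-face contributes an edge for every pair consisting of one of its $i$-faces and one of its $j$-faces that have $z$ as a maximal common subface. A weighted graph is an \emph{$(\alpha,\beta)$-skeleton expander} if every vertex set of weight $p$ spans edges of total weight at most $\alpha p+\beta p^2$.

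The main theorem of \cite[\S1.6]{FK} assumes that the link of every nonempty face has coboundary expansion at least $\eps$ in the two relevant dimensions, and that each $\NIG^{i,j,t}_z(X)$ with $t\le k+2$ is a $((K\eps)^{2^{k+1-i}},\beta)$-skeleton expander. It concludes that
\[
\ccd_k\ge K'(K\eps)^{2^{k+1}-1}\qquad\text{and}\qquad \cse_k\ge K'(K\eps)^{2^{k+2}-1}.
\]
We prove the following.

\begin{thm}[Simplified; see Theorem~\ref{TH:main}]\label{TH:intro}
For all $k\ge0$ and $F,L,\beta\ge1$ there is $K\in(0,1]$ with the following property. Let $X$ be a properly weighted oriented $d$-poset, $d\ge k+2$, of lower irregularity at most $L$, whose $(k+2)$-faces have at most $F$ subfaces. Let $\cF$ be a sheaf on $X$ and let $\eps\in(0,1]$. Suppose that:
\begin{enumerate}[label=(\arabic*)]
\item $\cbe_{k-1}(X_v,\cF_v)\ge\eps$ and $\cbe_k(X_v,\cF_v)\ge\eps$ for every vertex $v$;
\item for $\dim z<i\le j<t\le k+2$, the graph $\NIG^{i,j,t}_z(X)$ is a $(K\eps,\beta)$-skeleton expander whose vertices have weight at most $K\eps$.
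\end{enumerate}
Then $\ccd_k(X,\cF)\ge K\eps^{k+1}$ and $\cse_k(X,\cF)\ge K\eps^{k+2}$.
\end{thm}

The only assumption not present in \cite{FK} is the bound on the vertex weights in (2). It says that the degrees of $X$ are at least $1/(K\eps)$, in the weighted sense. What the proof really uses is a \emph{mixing} inequality (Definition~\ref{DF:mixing}). This inequality also holds for skeleton expanders with nearly uniform weights and for one-sided spectral expanders.

Theorem~\ref{TH:main} is more precise in several ways. It needs only the graphs listed by an intersection profile; for a simplicial complex these are the underlying graphs of the links. It allows a separate constant $\eps_i$ for the links of $i$-faces, and then the bounds are the products of the $\eps_i$. It also shows that cochains of norm at most $K\eps^{k+1}$ expand by a factor which is \emph{linear} in $\eps$.

\subsection{Optimality}

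Neither the exponents nor the required graph expansion can be improved.

\begin{thm}[Simplified; see Theorem~\ref{TH:sharp}]\label{TH:intro-sharp}
For every $k\ge0$ there is $c>0$ such that the following hold for all $\eps\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item Every large enough complete $(k+2)$-dimensional complex, with uniform weights, carries two sheaves whose proper links all have coboundary expansion at least $c\eps$ in both relevant dimensions. One has $\ccd_k\le\eps^{k+1}/c$, and the other has $\cse_k\le\eps^{k+2}/c$.
\item These complexes can be reweighted so that the underlying graphs of all links are spectral $\eps$-expanders and the local coboundary expansion is still at least $c\eps$, while the two quantities in (i) are arbitrarily close to $0$.
\end{enumerate}
\end{thm}

One would like to have these bounds under skeleton expansion alone, with no condition on the vertex weights. For the distance criterion, which uses coboundary expansion in one dimension only (both here and in \cite[\S12.2]{FK}), this is false.

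\begin{thm}[Simplified; see Theorem~\ref{TH:hanoi}]\label{TH:intro-hanoi}
If the underlying graphs of the links of a simplicial complex are only assumed to be $(0,\beta)$-skeleton expanders, then $\ccd_k$ can be $O(\eps^{1.01^{k+1}-1})$ as $\eps\to0$. For $k=1$ it can be $O(\eps^3)$, which is the order of the bound in \cite{FK}.
\end{thm}

So the doubly exponential loss in \cite{FK} is not an artifact of the proof. It is caused by faces that carry a large share of the weight of a link, and it disappears when there are no such faces.

\subsection{Relation to Other Works}

For simplicial complexes with constant coefficients, Kaufman and Mass \cite{KM22} obtained a bound on $\ccd_k$ which is singly exponential in $k$. Dikstein and Dinur \cite[Thm.~1.2]{DD} then proved
\[
\cse_k\ge\frac{\eps^{k+1}}{4\,(k+2)!}-e\lambda
\]
for $\lambda$-one-sided local spectral expanders all of whose proper links are $\eps$-coboundary expanders. This bound is vacuous unless $\lambda=O(\eps^{k+1})$. Corollary~\ref{CR:simplicial} gives $\cse_k\ge K\eps^{k+1}$ in the same setting as soon as $\lambda\le K\eps$.

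More recently, Kaufman and Mass \cite{KM25} combined the averaging method of \cite{KM22,DD} with the method of \cite{KKL,EK}. They obtained small-set expansion for sheaves on simplicial local spectral expanders, assuming coboundary expansion of the links of faces of every dimension up to $k$. Dinur, Lin and Vidick \cite{DLV} proved a local-to-global theorem for tensor-product sheaves on cube complexes, which underlies the good quantum locally testable codes of \cite{GJ,CHLT}.

Polynomial bounds were thus known for special classes of posets. To our knowledge, the following are new: such bounds for general posets; the linear condition on $\lambda$ and the sufficiency of vertex links, which for $k\ge2$ are new even with constant coefficients; and Theorems~\ref{TH:intro-sharp} and~\ref{TH:intro-hanoi}.

We do not optimize the dependence of $K$ on $k$, and it is worse than in \cite{DD}. We also do not know whether our bounds are optimal for constant sheaves, or whether Theorem~\ref{TH:intro-hanoi} remains true if coboundary expansion is assumed in both dimensions.

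\subsection{About The Proof}

We cut the support of a small cochain into pieces, each lying above a single nonempty face, so that few faces of the next dimension meet two pieces. Local coboundary expansion is then applied to each piece. This outline, along with terminal faces and intersection profiles, comes from \cite{FK}; Cohen, Leigh, Reiner, Ta-Shma and Tzalik \cite{CLRTT} use it for lossless cubical complexes. In those works the pieces are defined by thresholds for being heavy, and in \cite{FK} the threshold must be squared at each dimension.

We give each face a real-valued density, as in \cite{DD}, and let it point to its densest subface. The pieces are found by following the pointers. A disagreement between two subfaces is charged the \emph{smaller} of their densities. With this charge, following a pointer costs nothing, and mixing transfers the total charge to lower dimensions with an error proportional to the weight of the support. The errors from different dimensions are therefore added rather than multiplied.

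\subsection{Structure of This Paper}

Sections~\ref{sec:prelim} and~\ref{sec:mixing} contain the definitions. The main result is stated in Section~\ref{sec:main} and applied to $2$-query locally testable codes in Section~\ref{sec:ltc}. Sections~\ref{sec:sharp} and~\ref{sec:hanoi} give the examples behind Theorems~\ref{TH:intro-sharp} and~\ref{TH:intro-hanoi}. Section~\ref{sec:reduction} reduces the main result to a decomposition theorem, which is proved in Section~\ref{sec:decomp}. The last two sections can be read directly after Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We use the framework of \cite{FK}, except that faces of a link keep their dimension in $X$.

\subsection{Weighted Posets and Links}

A \emph{$d$-poset} is a finite poset $X$, whose elements are called faces, with a dimension function that increases by $1$ along covering relations. It has a least face $\emptyset$ of dimension $-1$, and all its maximal faces have dimension $d$. We write $X(i)$ for the set of $i$-faces, $X_u=\{x\in X: x\ge u\}$ for the \emph{link} at $u$, and $X(i)_u=X(i)\cap X_u$.

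A \emph{proper weight function} $w$ is determined by a probability measure of full support on $X(d)$. For $x\in X(j)$, the weight $w(x)$ is the probability of getting $x$ by sampling a $d$-face and then one of its $j$-faces uniformly. For $x\in X(j)_u$, the weight $w_u(x)$ is the probability of getting $x$ by sampling a $d$-face conditioned to contain $u$, and then uniformly a $j$-face between the two. In particular $w_\emptyset=w$. The weight of a set of faces is the sum of their weights.

Let $F^{\max}_{i,j,l}$ and $F^{\min}_{i,j,l}$ be the largest and smallest number of $j$-faces between an $i$-face and an $l$-face containing it. The \emph{lower irregularity} of $X$ is the maximum of $F^{\max}_{i,j,l}/F^{\min}_{i,j,l}$ over $-1\le i\le j\le l\le d$. It is $1$ for simplicial and cube complexes. We call $X$ \emph{$(F,L)$-bounded up to dimension $m$} if its lower irregularity is at most $L$ and each face of dimension at most $m$ has at most $F$ subfaces, counting itself and $\emptyset$. We then put $\Lambda=L^3F$.

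\begin{lem}[cf.\ {\cite[\S4.4]{FK}}]\label{LM:weights}
Let $X$ be $(F,L)$-bounded up to dimension $m$. If $u\le x$ and $\dim x\le m$, then
\[
\Lambda^{-1}w(u)w_u(x)\le w(x)\le\Lambda\, w(u)w_u(x).
\]
Consequently, for $b\le j\le m$, $u\in X(b)$ and $g:X(j)\to[0,\infty)$,
\begin{equation}\label{EQ:sum}
w(X(j)_u)\le\Lambda w(u),\qquad
\sum_{s\in X(b)}w(s)\sum_{x\in X(j)_s}w_s(x)g(x)\le\Lambda F\sum_{x\in X(j)}w(x)g(x).
\end{equation}
\end{lem}

\begin{proof}
Let $i=\dim u$ and $j=\dim x$. By the definitions, $w(x)/(w(u)w_u(x))$ lies between
\[
P=\frac{F^{\min}_{-1,i,d}F^{\min}_{i,j,d}}{F^{\max}_{-1,j,d}}
\qquad\text{and}\qquad
Q=\frac{F^{\max}_{-1,i,d}F^{\max}_{i,j,d}}{F^{\min}_{-1,j,d}}.
\]
Counting in two ways the incident pairs of an $i$-face and a $j$-face inside one $d$-face gives $P\le F$ and $Q\ge1$. Since $Q\le L^3P$, we get $L^{-3}\le P\le Q\le L^3F$. Now \eqref{EQ:sum} follows, because $w_u(X(j)_u)=1$ and $x$ has at most $F$ subfaces.
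\end{proof}

\subsection{Sheaves and Their Expansion}

Fix a commutative ring $R$. A \emph{sheaf} $\cF$ on $X$ consists of $R$-modules $\cF(x)$ and linear maps $\mathrm{res}_{y\leftarrow x}:\cF(x)\to\cF(y)$ for $x<y$, compatible with composition. An \emph{orientation} assigns a unit $[y:x]\in R$ to each covering pair, so that $\sum_{x<y<z}[z:y][y:x]=0$ whenever $\dim z=\dim x+2$. Regular cell complexes are orientable. Put $C^n=\prod_{x\in X(n)}\cF(x)$ and define $\dd:C^n\to C^{n+1}$ by
\[
(\dd f)(y)=\sum_{x\in X(n),\,x<y}[y:x]\,\mathrm{res}_{y\leftarrow x}f(x).
\]
Then $\dd^2=0$. Let $Z^n=\ker(\dd|_{C^n})$, $B^n=\dd C^{n-1}$, $\|f\|=w(\supp f)$ and $\dist(f,g)=\|f-g\|$. The \emph{cocycle distance} $\ccd_n$ is the least norm of an element of $Z^n\setminus B^n$. The \emph{cosystolic expansion} $\cse_n$ is the supremum of all $\mu$ with $\|\dd f\|\ge\mu\dist(f,Z^n)$ for all $f\in C^n$. The \emph{coboundary expansion} $\cbe_n$ is defined likewise with $B^n$ in place of $Z^n$.

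Let $C^n_u\subseteq C^n$ consist of the cochains supported on $X_u$. Then $\dd C^n_u\subseteq C^{n+1}_u$, and $C^\bullet_u$ is the cochain complex of the restricted sheaf $\cF_u$, shifted by $\dim u+1$. For $\dim u\le n$ we abbreviate
\[
\loc_n(u)=\cbe_{n-\dim u-1}(X_u,w_u,\cF_u).
\]
This is $\infty$ if $C^n_u=0$. If $X$ is $(F,L)$-bounded up to dimension $n+1$, then by Lemma~\ref{LM:weights}, $\loc_n(u)\ge\eps$ implies
\begin{equation}\label{EQ:local}
\|\dd f\|\ge\Lambda^{-2}\eps\min_{g\in C^{n-1}_u}\|f-\dd g\|\qquad\text{for all }f\in C^n_u.
\end{equation}
Conversely, \eqref{EQ:local} implies $\loc_n(u)\ge\Lambda^{-4}\eps$.

\section{Intersection Profiles and Mixing}\label{sec:mixing}

\subsection{Intersection Profiles}

\begin{dfn}[Profile]\label{DF:profile}
Let $0\le n<d$. An \emph{$n$-profile} of $X$ consists of a set $\Ad$ of pairs $(t,j)$ with $n+1\ge t>j\ge-1$ and a set $\cP$ of quadruples $(t,\ell,r,b)$ with $n+1\ge t>\ell\ge r>b\ge-1$. Write $x\prec y$ if $x<y$ and $(\dim y,\dim x)\in\Ad$. We require:
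\begin{enumerate}[label=(P\arabic*)]
\item $\Ad$ contains $(n+1,n)$ and all $(t,-1)$ with $0\le t\le n+1$.
\item Let $x,x'\prec y$ be distinct, with $\dim x\ge\dim x'$. Then either $x'\prec x$, or $x$ and $x'$ are incomparable and each of their maximal common subfaces $s$ satisfies $s\prec x$, $s\prec x'$ and $(\dim y,\dim x,\dim x',\dim s)\in\cP$.
\end{enumerate}
\end{dfn}

Every $n$-intersection profile in the sense of \cite[\S7.3]{FK} is an $n$-profile.

\begin{example}\label{EX:profiles}
Taking all pairs and all quadruples gives an $n$-profile of any $d$-poset. For a simplicial complex one may take the pairs $(t,t-1)$ and $(t,-1)$, and the quadruples $(j+1,j,j,j-1)$ with $0\le j\le n$. For a cube complex one adds the quadruples $(j+1,j,j,-1)$.
\end{example}

\subsection{Mixing}

Let $\rho=(t,\ell,r,b)\in\cP$ and $s\in X(b)$. The \emph{no-intersection hypergraph} $H_{\rho,s}$ has vertex set $V=X(\ell)_s\cup X(r)_s$. Its vertex weights are $\nu=w_s$ if $\ell=r$, and $\nu=\frac12w_s$ otherwise. For $S,T\subseteq V$, let $E(S,T)$ be the set of $y\in X(t)_s$ having subfaces $x\in S$ and $x'\in T$ such that $\{\dim x,\dim x'\}=\{\ell,r\}$ and $s$ is a maximal common subface of $x$ and $x'$.

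\begin{dfn}[Mixing]\label{DF:mixing}
Let $\alpha,\beta\ge0$. The hypergraph $H_{\rho,s}$ is \emph{$(\alpha,\beta)$-mixing} if
\begin{equation}\label{EQ:mixing}
w_s(E(S,T))\le\alpha\,\nu(T)+\beta\,\nu(S)\nu(T)\qquad\text{for all }S\subseteq T\subseteq V.
\end{equation}
It is an \emph{$(\alpha,\beta)$-skeleton expander} if this holds whenever $S=T$. For $M\ge1$, the poset $X$ is \emph{$(\alpha,\beta,M)$-mixing in degree $n$} if it has an $n$-profile for which $H_{\rho,s}$ is $(\alpha,\beta)$-mixing whenever $s\ne\emptyset$, and $(\alpha,M\beta)$-mixing whenever $s=\emptyset$.
\end{dfn}

The parameter $M$ accommodates disconnected global graphs, as in \cite[Thm.~8.1]{FK}. The graph $\NIG^{r,\ell,t}_s(X)$ has the same weighted vertex set as $H_{\rho,s}$, and each $y\in E(T,T)$ gives it at least one edge of weight $w_s(y)$ inside $T$. So if it is an $(\alpha,\beta)$-skeleton expander, then so is $H_{\rho,s}$.

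If $X$ is simplicial and $\rho=(b+2,b+1,b+1,b)$, then $H_{\rho,s}$ is the underlying graph of $X_s$. Such a graph is a \emph{$\lambda$-expander} if the eigenvalues of its random walk operator on functions of mean zero are at most $\lambda$.

\begin{lem}\label{LM:mixing}
Let $H=H_{\rho,s}$.
\begin{enumerate}[label=(\roman*)]
\item If $H$ is an $(\alpha,\beta)$-skeleton expander with vertex weights at most $\omega$, then it is $(6\alpha+18\beta\omega,\,18\beta)$-mixing.
\item If $H$ is an $(\alpha,\beta)$-skeleton expander whose vertex weights differ by a factor of at most $U$, then it is $(6\alpha,\,18U\beta)$-mixing.
\item If $H$ is a graph with $\nu(x)=\frac12\sum_{e\ni x}w_s(e)$ for all $x$, and $H$ is a $\lambda$-expander with $\lambda\ge0$, then it is $(2\lambda,4)$-mixing.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\emptyset\ne S\subseteq T$. For (i) and (ii), let $\sigma$ be the larger of $\nu(S)$ and $\max_{x\in T}\nu(x)$, so $\sigma\le\nu(T)$. Greedily split $T$ into parts $T_i$ of weight at most $2\sigma$, all but one of weight at least $\sigma$. There are at most $2\nu(T)/\sigma$ parts, and $E(S,T)\subseteq\bigcup_iE(S\cup T_i,S\cup T_i)$. Hence
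\[
w_s(E(S,T))\le\frac{2\nu(T)}{\sigma}\,(3\alpha\sigma+9\beta\sigma^2)=6\alpha\nu(T)+18\beta\sigma\nu(T).
\]
In case (i) we have $\sigma\le\nu(S)+\omega$, and in case (ii) we have $\sigma\le U\nu(S)$.

For (iii), put $p=\nu(S)/\nu(T)$ and $g=1_S+p1_{T\setminus S}$. Then $\sum\nu g\le2\nu(S)$ and $\sum\nu g^2\le2\nu(S)$, so
\[
p\,w_s(E(S,T))\le\sum_{e=\{x,x'\}}w_s(e)g(x)g(x')\le\Big(\sum\nu g\Big)^2+\lambda\sum\nu g^2\le4\nu(S)^2+2\lambda\nu(S).
\]
Divide by $p$.
\end{proof}

\section{Main Result}\label{sec:main}

The theorem is stated for one degree $n$. One takes $n=k$ to bound $\ccd_k$ and $n=k+1$ to bound $\cse_k$.

\begin{thm}\label{TH:main}
For all $n\ge0$ and $F,L,\beta\ge1$ there is $K\in(0,1]$ with the following property. Let $X$ be a properly weighted oriented $d$-poset, $d\ge n+1$, which is $(F,L)$-bounded up to dimension $n+1$. Let $\cF$ be a sheaf on $X$, let $M\ge1$ and $\eps_0,\dots,\eps_n\in(0,1]$, and put
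\[
\eps_*=\min_i\eps_i,\qquad\gamma=\frac KM\,\eps_0\eps_1\cdots\eps_n.
\]
Suppose that:
\begin{enumerate}[label=(\arabic*)]
\item every face $u$ with $0\le\dim u\le n$ has a nonempty subface $v(u)\le u$ with $\loc_n(v(u))\ge\eps_{\dim u}$;
\item $X$ is $(K\eps_*,\beta,M)$-mixing in degree $n$.
\end{enumerate}
Then:
\begin{enumerate}[label=(\roman*)]
\item $\|\dd f\|\ge K\eps_*\dist(f,B^n)$ for all $f\in C^n$ with $\|f\|\le\gamma$. In particular, $\ccd_n\ge\gamma$.
\item If $n\ge1$ and (1) holds with $v(u)=u$ for all $u$, then $\cse_{n-1}\ge\gamma$.
\item If $n\ge1$ and $\loc_{n-1}(v)\ge\kappa>0$ for every vertex $v$, then $\|\dd f\|\ge K\kappa\dist(f,Z^{n-1})$ for all $f\in C^{n-1}$ with $\|\dd f\|\le\gamma$. In particular, $\cse_{n-1}\ge\min\{\gamma,K\kappa\}$.
\end{enumerate}
\end{thm}

\begin{remark}\label{RM:top}
For the single quadruple $\rho=(n+1,n,n,-1)$, it is enough in (2) that $H_{\rho,\emptyset}$ be a $(K\eps_*,\beta')$-skeleton expander for some $\beta'>0$. One must then replace $\gamma$ by $\min\{\gamma,K\eps_*/\beta'\}$. See Remark~\ref{RM:top-proof}.
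\end{remark}

\begin{proof}[Proof of Theorem~\ref{TH:intro} assuming Theorem~\ref{TH:main}]
Use the profiles consisting of all pairs and quadruples. By Lemma~\ref{LM:mixing}(i), $X$ is $(24\beta K\eps,18\beta,1)$-mixing in degrees $k$ and $k+1$. Take all $\eps_i$ equal to $\eps$, and let $v(u)$ be any vertex of $u$. If $K$ is small enough, we may apply part (i) with $n=k$, and part (iii) with $n=k+1$ and $\kappa=\eps$.
\end{proof}

\begin{cor}[Simplicial Complexes]\label{CR:simplicial}
For every $k\ge0$ there is $K>0$ with the following property. Let $\cF$ be a sheaf on a properly weighted pure simplicial complex $X$ of dimension at least $k+2$, and let $\eps_0,\dots,\eps_{k+1}\in(0,1]$. Suppose that for every face $s$ with $\dim s\le k$, the underlying graph of $X_s$ is a $\lambda$-expander, where $\lambda\le K\min_i\eps_i$.
\begin{enumerate}[label=(\roman*)]
\item If $\loc_k(u)\ge\eps_{\dim u}$ whenever $0\le\dim u\le k$, then $\ccd_k\ge K\eps_0\cdots\eps_k$.
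\item If $\loc_{k+1}(u)\ge\eps_{\dim u}$ whenever $0\le\dim u\le k+1$, then $\cse_k\ge K\eps_0\cdots\eps_{k+1}$.
\end{enumerate}
For a constant sheaf one may take $\eps_{k+1}=1$ in (ii).
\end{cor}

\begin{proof}
Apply Theorem~\ref{TH:main} with $L=M=1$ and $F=2^{k+3}$, using Example~\ref{EX:profiles} and Lemma~\ref{LM:mixing}(iii). The restriction maps of a constant sheaf are injective, so $\loc_{k+1}(u)\ge1$ for all $u\in X(k+1)$.
\end{proof}

\section{Application to $2$-Query Locally Testable Codes}\label{sec:ltc}

Let $X=\mathrm{Cay}(A,G,B)$ be a left-right Cayley complex \cite{DELLM} with $|A|=|B|=D$, and let $C_A$ and $C_B$ be linear codes of length $D$. In \cite[\S9]{FK}, a sheaf on $X$ is constructed whose $0$-cocycles form a code $Z^0$ over the alphabet $C_A\otimes C_B$ with a natural $2$-query tester. The weights on $X$ are uniform and $B^0=0$, so the relative distance of this code is $\ccd_0$ and the soundness of the tester is $\cse_0$.

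Suppose that $C_A$ and $C_B$ have relative distance at least $\eps$, that $C_A\otimes C_B$ is $\eps$-agreement testable, and that the two Cayley graphs are $\lambda$-expanders. The following facts are proved in \cite[\S9.4]{FK}:
\begin{itemize}
\item $\loc_0(v)$, $\loc_1(v)$ and $\loc_1(e)$ are at least $\eps$ for all vertices $v$ and edges $e$;
\item the underlying graph of $X$ is a $\lambda$-expander, and that of each $X_v$ is a $0$-expander;
\item $H_{(2,1,1,-1),\emptyset}$ is a $(2\lambda,4D)$-skeleton expander.
\end{itemize}

\begin{cor}\label{CR:ltc}
There is an absolute constant $K>0$ such that if $\lambda\le K\eps$, then $Z^0$ has relative distance at least $K\eps$ and its natural tester has soundness at least $K\min\{\eps^2,\eps/D\}$.
\end{cor}

\begin{proof}
Use the profile for cube complexes and Lemma~\ref{LM:mixing}(iii). Apply Theorem~\ref{TH:main}(i) with $n=0$, and Theorem~\ref{TH:main}(ii) with $n=1$ together with Remark~\ref{RM:top}.
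\end{proof}

For comparison, \cite[\S9.5]{FK} requires $\lambda\le\eps^2/2500$ and gives soundness of order $\min\{\eps^3,\eps/D\}$. For Cayley graphs with $\lambda=O(D^{-1/2})$, the required degree drops from order $\eps^{-4}$ to order $\eps^{-2}$.

\section{Optimality of The Bounds}\label{sec:sharp}

In this section and the next, $R=\F_2$, and the constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $k$. We write $x+p$ for $x\cup\{p\}$ and $x-p$ for $x\setminus\{p\}$.

A family $\cC$ of faces is \emph{convex} if $x\le y\le z$ and $x,z\in\cC$ imply $y\in\cC$. It then defines a sheaf $\F_\cC$, which is $\F_2$ on $\cC$ and $0$ elsewhere, with identity restriction maps inside $\cC$. Its cochains are the $\F_2$-valued functions vanishing outside $\cC$, and $\dd f(y)=\sum_{p\in y}f(y-p)$ for $y\in\cC$.

\begin{thm}\label{TH:sharp}
Let $k\ge0$ and $0<\eps_0\le\dots\le\eps_{k+1}\le1$, and let $X$ be the complete $(k+2)$-dimensional complex on $N$ vertices, with $N$ large enough. There are sheaves $\cF$ and $\cG$ on $X$, and a proper weight function for each $\eta\in(0,1]$, such that:
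\begin{enumerate}[label=(\roman*)]
\item For $\dim s\le k$, the underlying graph of $X_s$ is an $\eps_0$-expander. If $\eta=1$, then the weights are uniform and these graphs are $0$-expanders.
\item For both sheaves, $\loc_k(u)\gtrsim\eps_{\dim u}$ whenever $0\le\dim u\le k$. For $0\le\dim u\le k+1$, we have $\loc_{k+1}(u)\gtrsim\eps_0$ for $\cF$ and $\loc_{k+1}(u)\gtrsim\eps_{\dim u}$ for $\cG$.
\item $\ccd_k(X,\cF)\lesssim\eta\,\eps_0\cdots\eps_k$ and $\cse_k(X,\cG)\lesssim\eta\,\eps_0\cdots\eps_{k+1}$.
\end{enumerate}
\end{thm}

Taking $\eta=1$ shows that both products in Corollary~\ref{CR:simplicial} are optimal for every nondecreasing sequence $(\eps_i)$. Letting $\eta\to0$ shows that no positive lower bound holds once $\lambda$ is allowed to be a large constant multiple of the smallest local coboundary expansion.

\begin{proof}
Choose disjoint sets of vertices $P_0,\dots,P_{k+1},Q_0,\dots,Q_k$, called \emph{classes}, with
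\[
|P_j|=\lceil\eps_jN/(8k+16)\rceil,\qquad|Q_j|=\lceil N/(8k+16)\rceil.
\]
We take $N$ so large that every class has at least $2k+4$ elements. Put $W_j=P_j\cup Q_j$ for $j\le k$. Give a top face weight proportional to $\eta$ if it meets $P_0$, and to $1$ otherwise. Then
\begin{equation}\label{EQ:sharp-w}
w(x)\asymp\eta N^{-|x|}\ \text{ if $x$ meets $P_0$},\qquad w(x)\asymp N^{-|x|}\ \text{ otherwise}.
\end{equation}
Let $\cC$ consist of the faces that lie in $P_0\cup\dots\cup P_k$ and meet each of $P_0,\dots,P_k$. Let $\cC'$ consist of the faces that meet each of $W_0,\dots,W_k$ and lie either in $W_0\cup\dots\cup W_k$ or in $P_0\cup\dots\cup P_{k+1}$. Both families are convex. Put $\cF=\F_\cC$ and $\cG=\F_{\cC'}$.

\smallskip
(i) If $\eta=1$ or $s$ meets $P_0$, then the graph is complete with uniform weights. Otherwise its vertex set consists of $P_0$ and a complementary block $P'$. All edges meeting $P_0$ have one weight, and all edges inside $P'$ have another. A function supported on one block and summing to zero is an eigenfunction with a negative eigenvalue. The two remaining eigenvalues are $1$ and the difference between the transition probabilities from $P_0$ to $P_0$ and from $P'$ to $P_0$. This difference is at most $(|P_0|-1)/(N-|s|-1)\le\eps_0$.

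\smallskip
(ii) Let $m\in\{k,k+1\}$ and $0\le\dim u\le m$. We first show, for either sheaf, that
\begin{equation}\label{EQ:cone}
\loc_m(u)\gtrsim|Z|/N\qquad\text{for every class $Z$ meeting $u$}.
\end{equation}
We use the averaging over cones of \cite{MW,Gro}. Let $f\in C^m_u$ and $p\in Z\setminus u$. If $x\supseteq u$ and $p\notin x$, then $x$ and $x+p$ meet the same classes. So one of them is in the support of the sheaf if and only if the other is, and $w(x)\asymp Nw(x+p)$. Define $g\in C^{m-1}_u$ by $g(x)=f(x+p)$ if $p\notin x$, and $g(x)=0$ if $p\in x$. Then $f-\dd g$ vanishes on faces containing $p$, and $(f-\dd g)(x)=\dd f(x+p)$ on the other faces above $u$. Hence
\[
\|f-\dd g\|\lesssim N\,w(\{y\in\supp\dd f:p\in y\}).
\]
The average of the right-hand side over $p\in Z\setminus u$ is $\lesssim(N/|Z|)\|\dd f\|$. This proves \eqref{EQ:cone}.

We may assume that $u$ lies in an $m$-face of the support, since otherwise $C^m_u=0$. Then \eqref{EQ:cone} gives $\loc_m(u)\gtrsim\eps_0$. It gives $\loc_m(u)\gtrsim\eps_{\dim u}$ if $u$ meets some $Q_j$. It does so too if the vertices of $u$ lie in distinct classes $P_j$, for then one of these has $j\ge\dim u$. A $k$-face of the support has its vertices in distinct classes, so this settles $m=k$.

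The remaining case is the sheaf $\cG$ with $m=k+1$, where $u$ has two vertices in the same $P_j$. Here $j\le k$, and every $(k+1)$-face $x\supseteq u$ of $\cC'$ consists of these two vertices and one vertex from each $W_l$ with $l\ne j$. For $p\in Q_j$ we have $x+p\in\cC'$, and $x$ is the only $(k+1)$-face of $x+p$ that contains $u$ and lies in $\cC'$. Thus $\dd f(x+p)=f(x)$ for all $f\in C^{k+1}_u$. Summing over $x$ and $p$ gives $\|\dd f\|\gtrsim\|f\|$.

\smallskip
(iii) Both sheaves have $C^{k-1}=0$. The $k$-faces of $\cC$ are the transversals of $P_0,\dots,P_k$, and each $(k+1)$-face of $\cC$ contains exactly two of them. Their indicator function is therefore a nonzero cocycle of $\cF$. By \eqref{EQ:sharp-w}, its norm is $\lesssim\eta\,\eps_0\cdots\eps_k$.

The $k$-faces of $\cC'$ are the transversals of $W_0,\dots,W_k$. A $(k+1)$-face of $\cC'$ is either a union of two of them, or a transversal of $P_0,\dots,P_{k+1}$, which contains just one. Faces of the first kind force a $k$-cocycle of $\cG$ to be constant, and faces of the second kind force it to vanish. So $Z^k=0$. The all-ones cochain $f$ has $\dist(f,Z^k)=\|f\|\gtrsim1$. Its coboundary is supported on the faces of the second kind, so $\|\dd f\|\lesssim\eta\,\eps_0\cdots\eps_{k+1}$.
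\end{proof}

\section{Skeleton Expansion Alone Is Not Enough}\label{sec:hanoi}

\begin{thm}\label{TH:hanoi}
Let $k\ge1$ and $H=1.01^{k+1}$, or let $k=1$ and $H=4$. There is $\beta$, depending only on $k$, such that for every $\eps\in(0,1]$ there are a properly weighted pure $(k+2)$-dimensional simplicial complex $X$ and a sheaf on $X$ satisfying:
\begin{enumerate}[label=(\roman*)]
\item the underlying graph of $X_s$ is a $(0,\beta)$-skeleton expander whenever $\dim s\le k$;
\item $\loc_k(u)\gtrsim\eps$ whenever $0\le\dim u\le k$;
\item $\ccd_k\lesssim\eps^{H-1}$.
\end{enumerate}
\end{thm}

\subsection{Reduction to a Set Function}

\begin{lem}\label{LM:chain}
Let $x_0,\dots,x_m$ be distinct sets of size $k+1$ with empty intersection. Suppose that each $y_j=x_{j-1}\cup x_j$ has size $k+2$ and contains no $x_i$ other than $x_{j-1}$ and $x_j$. Let $Y$ be the complex of all subsets of the $y_j$. Suppose that $h:Y\to[0,H]$ is nondecreasing, that $h(\emptyset)=0$, that $h(x_j)\ge H-1$ for all $j$, and that
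\begin{equation}\label{EQ:h}
h(z+p+q)-h(z)\ge2\min\{h(z+p)-h(z),\ h(z+q)-h(z)\}
\end{equation}
whenever $p,q\notin z$ are distinct and $z+p+q\in Y$. Then the conclusions of Theorem~\ref{TH:hanoi} hold for this $H$, with constants depending only on $Y$.
\end{lem}

\begin{proof}
Let $W$ be a set of $k+3$ new vertices. Let $X$ consist of all sets $z\cup\sigma$ with at most $k+3$ elements, where $z\in Y$ and $\sigma\subseteq W$. Give a top face $z\cup\sigma$ weight proportional to $\eps^{h(z)}$. Every face can be completed to a top face using only vertices of $W$, and $h$ is nondecreasing. Hence $w(z\cup\sigma)\asymp\eps^{h(z)}$ for every face.

In a link, each vertex from $W$ has weight $\asymp1$. Together with \eqref{EQ:h}, this shows that the weight of every edge of a link is $\lesssim$ the square of the weight of its heavier endpoint. The number of edges is bounded, so (i) follows.

Take the sheaf $\F_\cC$, where $\cC$ consists of the $x_j$ and the $y_j$. Then $B^k=0$, and the only nonzero $k$-cocycle is the all-ones cochain. Every $k$-cochain has norm $\lesssim\eps^{H-1}$, which gives (iii). If $u\ne\emptyset$, then some $x_j$ does not contain $u$. So a nonzero $f\in C^k_u$ is not a cocycle, and $\|\dd f\|\gtrsim\eps^H\gtrsim\eps\|f\|$. This gives (ii).
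\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:hanoi} for $k=1$ and $H=4$]
Take $x_0=ap$, $x_1=pq$ and $x_2=qb$, so that $y_1=apq$ and $y_2=pqb$. Define $h$ by
\[
\begin{array}{c|cccc}
z&\emptyset,\ a,\ b&p,\ q,\ aq,\ pb&ap,\ qb&pq,\ apq,\ pqb\\\hline
h(z)&0&2&3&4
\end{array}
\]
By symmetry it is enough to check \eqref{EQ:h} inside $y_1$. The right-hand side is nonzero in three cases: $z=\emptyset$ with $p,q$ added, $z=p$ with $a,q$ added, and $z=a$ with $p,q$ added. The inequality then reads $4\ge2\cdot2$, $2\ge2\cdot1$ and $4\ge2\cdot2$, respectively.
\end{proof}

\subsection{The Construction for General $k$}

The sets $x_j$ come from the Tower of Hanoi with $n=k+1$ disks, where disk $1$ is the largest. A \emph{configuration} is a vector $t\in\{1,2,3\}^n$ listing the peg of each disk. If disk $j$ is moved, then both before and after the move
\begin{equation}\label{EQ:move}
t_j\ne t_l\ \text{ for all }l>j,\qquad t_{j+1}=\dots=t_n.
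\end{equation}
Fix a solution of the puzzle. In it, every disk moves at least once.

Let each disk carry a \emph{token}, which is replaced by a new token whenever the disk moves. The \emph{type} of a token is the peg on which it lies. Let $x_0,\dots,x_m$ be the sets of tokens in the successive configurations. They satisfy the first two sentences of Lemma~\ref{LM:chain}.

Let $p$ be a token of disk $l$, in a configuration $t$. Let $o(p)$ be the largest $i<l$ with $t_i\ne t_l$, if there is one. Let $D(p)$ be the set of tokens of the disks $1,\dots,l$ in $t$, omitting that of disk $o(p)$. Neither $o(p)$ nor $D(p)$ depends on the configuration containing $p$. Indeed, if a disk $j<l$ moves, then \eqref{EQ:move} shows that $j=o(p)$ both before and after the move.

Give tokens of types $1,2,3$ the values $10,11,13$, and write $e(\cdot)$ for the total value of a set of tokens. For $z\in Y$, put
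\[
r(z)=e(\{p:D(p)\subseteq z\}).
\]
Then $r$ is nondecreasing, $r(\emptyset)=0$, and $r(x_j)\ge10n$.

\begin{lem}\label{LM:tokens}
Let $p,q\notin z$ be distinct, with $z+p+q\in Y$. Put $\mu=\min\{r(z+p),r(z+q)\}-r(z)$. If $\mu>0$, then $\mu\le26$ and $r(z+p+q)-r(z)\ge2\mu+1$.
\end{lem}

\begin{proof}
Let $N_p$ be the set of tokens $g$ with $p\in D(g)\subseteq z+p$, and define $N_q$ likewise. These sets are disjoint, and they are nonempty since $\mu>0$. We have $r(z+p)-r(z)=e(N_p)$, the same for $q$, and $r(z+p+q)-r(z)\ge e(N_p)+e(N_q)$. We claim that, after possibly swapping $p$ and $q$,
\begin{itemize}
\item all tokens of $N_q$ have the same type $a$, and no token of $N_p$ has type $a$;
\item $\min\{|N_p|,|N_q|\}\le2$.
\end{itemize}
This suffices. Sums of one value lie in $[10,13]$, sums of two lie in $[20,26]$, and longer sums are at least $30$. Moreover, no value is the average of two values different from it. So the claim gives $\mu\le26$ and $e(N_p)\ne e(N_q)$, whence $e(N_p)+e(N_q)\ge2\mu+1$.

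To prove the claim, choose $j$ with $z+p+q\subseteq y_j$. Only the two configurations $x_{j-1}$ and $x_j$ are considered below. Any tokens of $y_j$ that belong to distinct disks lie together in one of them.

Suppose first that $p$ and $q$ belong to the same disk $i$. This is the moving disk, so their types differ. By \eqref{EQ:move}, every token $g\in y_j$ of a disk $l>i$ has $o(g)=i$. Hence $N_p=\{p\}$ and $N_q=\{q\}$.

Now let $p$ and $q$ belong to disks $i<l$, and let $a$ be the type of $q$. Take $g\in N_q$, belonging to a disk $l'\ge l$, and a configuration $t$ containing $p$, $q$ and $g$. Since $p\notin D(g)$, we have $o(g)=i$, that is,
\begin{equation}\label{EQ:run}
t_i\ne t_{i+1}=\dots=t_{l'}=a.
\end{equation}
So $g$ has type $a$, $p$ does not, and $o(q)=i$.

Next take $g'\in N_p\setminus\{p\}$, belonging to a disk $l''>i$. If $l''<l$, then $o(q)=i$ forces $o(g')=i$, contradicting $p\in D(g')$. If $l''=l$, then $g'$ and $q$ are the two tokens of the moving disk, so $g'$ does not have type $a$. If $l''>l$, then $q\notin D(g')$ gives $o(g')=l$. So in a configuration containing $q$ and $g'$ we have $a=t_l\ne t_{l+1}=\dots=t_{l''}$, and again $g'$ does not have type $a$. This proves the first part of the claim.

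Finally, suppose that $|N_q|\ge3$. Tokens of $y_j$ of the same type belong to distinct disks, so \eqref{EQ:run} holds for some $l'\ge l+2$. By \eqref{EQ:move}, the moving disk is then neither $l$ nor $l+1$, and so $t_l=t_{l+1}=a$ in both configurations. This excludes both $l''=l$ and $l''>l$. Hence $N_p=\{p\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:hanoi} for general $k$]
Put $\zeta=0.999$, $H'=\zeta^{-10n}\ge1.01^n$ and $h(z)=H'(1-\zeta^{r(z)})$. Then $h$ is nondecreasing with values in $[0,H']$, $h(\emptyset)=0$ and $h(x_j)\ge H'-1$.

With $\mu$ as in Lemma~\ref{LM:tokens}, inequality \eqref{EQ:h} is clear if $\mu=0$. Otherwise it follows from $1-\zeta^{2\mu+1}\ge2(1-\zeta^\mu)$, which is equivalent to $(\zeta^{-\mu}-1)^2\le1-\zeta$. This holds for $\mu\le26$, because $\zeta^{-26}<1.027$ and $0.027^2<0.001$. Now apply Lemma~\ref{LM:chain} with $H'$ in place of $H$.
\end{proof}

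\section{Proof of Theorem~\ref{TH:main}}\label{sec:reduction}

\subsection{A Decomposition Theorem}

The expansion of $X$ is used only through the following statement, which does not involve sheaves.

\begin{thm}\label{TH:decomp}
For all $n\ge0$ and $F,L,\beta\ge1$ there is $C\ge1$ with the following property. Let $X$ be a properly weighted $d$-poset, $d\ge n+1$, which is $(F,L)$-bounded up to dimension $n+1$ and $(\alpha,\beta,M)$-mixing in degree $n$. Let $\theta_0,\dots,\theta_n\in(0,1]$, and let $A\subseteq X(n)$ satisfy
\[
w(A)\le\frac{\theta_0\cdots\theta_n}{CM}.
\]
Then there are a set $U$ of nonempty faces of dimension at most $n$ and a partition $A=A(\emptyset)\sqcup\bigsqcup_{u\in U}A(u)$, with $A(u)\subseteq X(n)_u$, such that:
\begin{enumerate}[label=(\alph*)]
\item $w(A(\emptyset))\le\frac12w(A)$;
\item $w(A(u))\ge C^{-1}\theta_1\cdots\theta_n\,w(u)$ for all $u\in U$;
\item the set $\Upsilon$ of $(n+1)$-faces containing faces from two different parts satisfies
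\[
w(\Upsilon)\le C\Big(\alpha\,w(A)+\sum_{u\in U}\theta_{\dim u}\,w(A(u))\Big).
\]
\end{enumerate}
\end{thm}

\subsection{Small Cochains Expand or Can Be Shortened}

Keep the notation and assumptions of Theorem~\ref{TH:main}. Let $C$ be as in Theorem~\ref{TH:decomp}, and set
\[
K_0=\frac1{12\Lambda^2FC},\qquad K=\frac{K_0^{n+1}}{C}.
\]

\begin{prp}\label{PR:dichotomy}
Let $f\in C^n$ satisfy $0<\|f\|\le\gamma$. Then at least one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item $\|\dd f\|\ge\eps_*\|f\|/(8\Lambda^2)$.
\item There are a nonempty face $u$, a cochain $g\in C^{n-1}_{v(u)}$ and a number $m\ge C^{-1}K_0^n\eps_1\cdots\eps_n\,w(u)$ such that $\|f-\dd g\|\le\|f\|-\frac m2$ and $\|\dd g\|\le\frac{3m}2$.
\end{enumerate}
\end{prp}

\begin{proof}
Apply Theorem~\ref{TH:decomp} to $A=\supp f$, with $\theta_i=K_0\eps_i$ and $\alpha=K\eps_*\le K_0\eps_*$. For $u\in U$, let $f_u$ agree with $f$ on $A(u)$ and vanish elsewhere. Put $m_u=\|f_u\|$, and note that $f_u\in C^n_{v(u)}$.

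Suppose that $\|f_u-\dd g\|\le m_u/2$ for some $u\in U$ and $g\in C^{n-1}_{v(u)}$. Then $\|\dd g\|\le\frac32m_u$ and
\[
\|f-\dd g\|\le\|f-f_u\|+\|f_u-\dd g\|\le\|f\|-\tfrac12m_u.
\]
By (b), (II) holds with $m=m_u$.

Otherwise, \eqref{EQ:local} gives $\|\dd f_u\|\ge\eps_{\dim u}m_u/(2\Lambda^2)$ for all $u\in U$. Put $\Sigma=\sum_{u\in U}\eps_{\dim u}m_u$. By (a) we have $\eps_*\|f\|\le2\Sigma$, so (c) gives
\[
w(\Upsilon)\le3CK_0\Sigma=\frac{\Sigma}{4\Lambda^2F}.
\]
If $y\in X(n+1)\setminus\Upsilon$, then $\dd f_u(y)\ne0$ for at most one $u$, and in that case $\dd f(y)=\dd f_u(y)$. A face of $\Upsilon$ lies in the support of at most $F$ of the cochains $\dd f_u$. Therefore
\[
\frac{\Sigma}{2\Lambda^2}\le\sum_{u\in U}\|\dd f_u\|\le\|\dd f\|+Fw(\Upsilon)\le\|\dd f\|+\frac{\Sigma}{4\Lambda^2}.
\]
Thus $\|\dd f\|\ge\Sigma/(4\Lambda^2)$, and (I) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main} assuming Theorem~\ref{TH:decomp}]
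(i) Replace $f$ by an element of least norm in $f+B^n$. If this element is nonzero, then it cannot satisfy (II), so it satisfies (I). Since $K\le1/(8\Lambda^2)$, we are done.

For (ii) and (iii), let $f\in C^{n-1}$. If $\|\dd f\|>\gamma$, then $\|\dd f\|\ge\gamma\dist(f,Z^{n-1})$, because distances are at most $1$. So assume that $\|\dd f\|\le\gamma$. A nonzero cocycle cannot satisfy (I). Hence, as long as $\dd f\ne0$, we can apply (II) to $\dd f$ and replace $f$ by $f-g$. The norm takes finitely many values, so the process stops. It produces triples $(u_i,g_i,m_i)$ such that, for the original $f$,
\[
f-\sum_ig_i\in Z^{n-1}\qquad\text{and}\qquad\sum_im_i\le2\|\dd f\|.
\]

(ii) Here $g_i$ is supported on $X(n-1)_{u_i}$. By \eqref{EQ:sum},
\[
\|g_i\|\le\Lambda w(u_i)\le\frac{\Lambda Cm_i}{K_0^n\eps_1\cdots\eps_n}\le\frac{m_i}{2\gamma}.
\]
Summing over $i$ gives $\dist(f,Z^{n-1})\le\|\dd f\|/\gamma$. This is the accounting used in \cite{DD,FK}.

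(iii) Choose a vertex $v_i\le v(u_i)$, so that $g_i\in C^{n-1}_{v_i}$. By \eqref{EQ:local} in degree $n-1$, we can change $g_i$ by a coboundary so that
\[
\|g_i\|\le\frac{\Lambda^2\|\dd g_i\|}{\kappa}\le\frac{3\Lambda^2m_i}{2\kappa}.
\]
Summing gives $\dist(f,Z^{n-1})\le3\Lambda^2\|\dd f\|/\kappa\le\|\dd f\|/(K\kappa)$.
\end{proof}

\section{Proof of Theorem~\ref{TH:decomp}}\label{sec:decomp}

Fix an $n$-profile as in Definition~\ref{DF:mixing}, with its relation $\prec$. The constants $C_1$ and $C_2$ below depend only on $n,F,L,\beta$, and $C$ is taken large in terms of them.

\subsection{Densities and Parents}

We define the \emph{density} $a(x)$ of every face of dimension at most $n$, by decreasing induction on the dimension. On $X(n)$, let $a$ be the indicator function of $A$. For $s\in X(b)$ with $b<n$, put
\[
\bar a(s)=\sum_{j=b+1}^n\ \sum_{x\in X(j)_s}w_s(x)a(x),\qquad
a(s)=\begin{cases}\bar a(s)&s\ne\emptyset,\\M\bar a(s)&s=\emptyset.\end{cases}
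\]
By \eqref{EQ:sum}, for $b\ge0$ the sum of $w(s)a(s)$ over $X(b)$ is at most $\Lambda F$ times the corresponding sum over all faces of dimensions $b+1,\dots,n$. With $C_1=(1+\Lambda F)^n$, this gives
\begin{equation}\label{EQ:mass}
\bar a(\emptyset)=\sum_{0\le\dim x\le n}w(x)a(x)\le C_1w(A).
\end{equation}

For each face $x$ with $0\le\dim x\le n$, fix a \emph{parent} $\pi(x)\prec x$ of largest density among all $s\prec x$. It exists because $\emptyset\prec x$.

\subsection{Terminal Faces}

Put
\[
\delta=\frac1{2C_1},\qquad q=\delta\prod_{j=1}^n(\delta\theta_j).
\]
Each $x\in A$ will travel along $x,\pi(x),\pi^2(x),\dots$ until it meets a \emph{terminal} face. We define the terminal faces by decreasing induction on the dimension.

Let $u$ be a face, and suppose that the terminal faces of larger dimension are known. Say that $x\in A$ \emph{reaches} $u$ if $u=\pi^i(x)$ for some $i\ge0$ and none of $x,\dots,\pi^{i-1}(x)$ is terminal. Let $A(u)$ be the set of $x\in A$ that reach $u$, and put $m(u)=w(A(u))/w(u)$. A nonempty face $u$ is terminal if
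\begin{equation}\label{EQ:terminal}
m(u)\ge q\qquad\text{and}\qquad a(\pi(u))\le\theta_{\dim u}\,m(u).
\end{equation}
The face $\emptyset$ is always terminal.

Let $U$ be the set of nonempty terminal faces. The sets $A(u)$ with $u\in U\cup\{\emptyset\}$ partition $A$, and $A(u)\subseteq X(n)_u$. Property (b) holds by \eqref{EQ:terminal}, provided that $C\ge\delta^{-n-1}$.

\begin{lem}
Property (a) holds, provided that $C>C_1\delta^{-n-1}$.
\end{lem}

\begin{proof}
Call a nonempty face $u$ \emph{thin} if $m(u)<\delta a(u)$. By \eqref{EQ:mass}, the elements of $A$ that reach a thin face have total weight at most
\[
\sum_{u\text{ thin}}w(u)m(u)\le\delta C_1w(A)=\tfrac12w(A).
\]
So it is enough to show that every $x\in A(\emptyset)$ reaches a thin face.

Suppose that $x\in A(\emptyset)$ does not. We claim that every face $u$ reached by $x$ satisfies
\begin{equation}\label{EQ:descent}
a(u)\ge\prod_{j=\dim u+1}^n(\delta\theta_j).
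\end{equation}
This holds for $u=x$. Assume it for some $u\ne\emptyset$. As $u$ is not thin, $m(u)\ge\delta a(u)\ge q$. As $u$ is not terminal, the second condition in \eqref{EQ:terminal} must fail, so
\[
a(\pi(u))>\theta_{\dim u}\,m(u)\ge\delta\theta_{\dim u}\,a(u).
\]
Since every factor $\delta\theta_j$ is at most $1$, this proves \eqref{EQ:descent} for $\pi(u)$.

Taking $u=\emptyset$ and using \eqref{EQ:mass}, we get $MC_1w(A)\ge\delta^{n+1}\theta_0\cdots\theta_n$. This contradicts the assumption on $w(A)$.
\end{proof}

\subsection{Charging Disagreements}

For any face $x$ of dimension at most $n$, let $\tau(x)$ be the first terminal face in the sequence $x,\pi(x),\pi^2(x),\dots$. For $0\le\dim x\le n$ and $0\le\dim y\le n+1$, define
\begin{align*}
\psi(x)&=\max\{a(s):s\prec x,\ \tau(s)\ne\tau(x)\},\\
\phi(y)&=\max\{\min\{a(x),a(x')\}:x,x'\prec y,\ \tau(x)\ne\tau(x')\},
\end{align*}
where the maximum of the empty set is $0$. Put
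\[
\Psi_j=\sum_{x\in X(j)}w(x)\psi(x),\qquad
\Phi_t=\sum_{y\in X(t)}w(y)\phi(y),\qquad
\Theta=\sum_{u\in U}\theta_{\dim u}\,w(A(u)).
\]
The only proper subface of a vertex is $\emptyset$, so $\Phi_0=0$. By (P1), $\phi(y)\ge1$ for every $y\in\Upsilon$, so
\begin{equation}\label{EQ:upsilon}
w(\Upsilon)\le\Phi_{n+1}.
\end{equation}

\begin{lem}\label{LM:psi}
For $0\le j\le n$, we have $\Psi_j\le\Phi_j+\Theta$.
\end{lem}

\begin{proof}
Let $x\in X(j)$. If $x$ is terminal, then \eqref{EQ:terminal} gives
\[
w(x)\psi(x)\le w(x)a(\pi(x))\le\theta_j\,w(A(x)).
\]
If $x$ is not terminal, then $\tau(x)=\tau(\pi(x))$. Let $s\prec x$ satisfy $\tau(s)\ne\tau(x)$. Then $\tau(s)\ne\tau(\pi(x))$ and $a(s)=\min\{a(s),a(\pi(x))\}$, so $a(s)\le\phi(x)$. Hence $\psi(x)\le\phi(x)$. Now sum over $x$.
\end{proof}

\begin{lem}\label{LM:phi}
There is $C_2$ such that for $1\le t\le n+1$,
\[
\Phi_t\le C_2\big(\alpha\,w(A)+\Psi_0+\dots+\Psi_{t-1}\big).
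\]
\end{lem}

\begin{proof}
For each $y\in X(t)$ with $\phi(y)>0$, fix a pair $x,x'$ attaining $\phi(y)$, with $\dim x\ge\dim x'$. We consider the two alternatives in (P2) separately.

\smallskip\noindent\emph{Step 1: the case $x'\prec x$.}
Here $\phi(y)\le a(x')\le\psi(x)$. By \eqref{EQ:sum}, these faces $y$ contribute to $\Phi_t$ at most
\[
\sum_{0\le\dim x<t}\psi(x)\,w(X(t)_x)\le\Lambda\sum_{j<t}\Psi_j.
\]

\smallskip\noindent\emph{Step 2: the incomparable case.}
Fix also a maximal common subface $s$ of $x$ and $x'$. Then $s\prec x$ and $s\prec x'$, and the dimensions of $y,x,x',s$ form a quadruple $\rho=(t,\ell,r,b)\in\cP$. Let $Y_{\rho,s}$ be the set of faces $y$ giving rise to $\rho$ and $s$ in this way. Let $V$ and $\nu$ be the vertex set and vertex weights of $H_{\rho,s}$. For $\xi\ge0$, put
\[
T_\xi=\{z\in V:a(z)>\xi\},\qquad S=\{z\in V:s\prec z,\ \tau(z)\ne\tau(s)\}.
\]
Let $y\in Y_{\rho,s}$ and $\xi<\phi(y)$. Both $x$ and $x'$ lie in $T_\xi$. Since $\tau(x)\ne\tau(x')$, at least one of them lies in $S$. So $y\in E(S\cap T_\xi,T_\xi)$.

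Write $\beta_s=\beta$ if $s\ne\emptyset$, and $\beta_\emptyset=M\beta$. We apply \eqref{EQ:mixing} to each level set and integrate, as in the proof of Cheeger's inequality:
\[
\sum_{y\in Y_{\rho,s}}w_s(y)\phi(y)\le\int_0^\infty w_s\big(E(S\cap T_\xi,T_\xi)\big)\,d\xi
\le\big(\alpha+\beta_s\nu(S)\big)\sum_{z\in V}\nu(z)a(z).
\]
By the definition of the density, $\beta_s\sum_{z\in V}\nu(z)a(z)\le\beta_s\bar a(s)=\beta a(s)$. By the definition of $\psi$, we have $a(s)\le\psi(z)$ for all $z\in S$. Since $\nu\le w_s$, it follows that
\[
\sum_{y\in Y_{\rho,s}}w_s(y)\phi(y)\le\sum_{z\in V}w_s(z)\big(\alpha\,a(z)+\beta\,\psi(z)\big).
\]
Multiply by $\Lambda w(s)$ and sum over $s\in X(b)$. By Lemma~\ref{LM:weights} and \eqref{EQ:mass}, the faces $y$ associated with $\rho$ contribute to $\Phi_t$ at most
\[
\Lambda^2F\sum_{z\in X(\ell)\cup X(r)}w(z)\big(\alpha\,a(z)+\beta\,\psi(z)\big)
\le\Lambda^2F\Big(C_1\alpha\,w(A)+\beta\sum_{j<t}\Psi_j\Big).
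\]
There are at most $(n+2)^3$ quadruples with first entry $t$, so the lemma follows.
\end{proof}

\subsection{Completion of The Proof}

\begin{proof}[Proof of Theorem~\ref{TH:decomp}]
Only (c) remains. Lemmas~\ref{LM:psi} and~\ref{LM:phi} give
\[
\Phi_t\le C_2\big(\alpha\,w(A)+(n+1)\Theta+\Phi_0+\dots+\Phi_{t-1}\big)\qquad(1\le t\le n+1).
\]
Since $\Phi_0=0$, induction on $t$ gives
\[
\Phi_{n+1}\le(1+C_2)^{n+1}\big(\alpha\,w(A)+(n+1)\Theta\big).
\]
Together with \eqref{EQ:upsilon}, this proves (c) for $C\ge(n+1)(1+C_2)^{n+1}$.
\end{proof}

\begin{remark}\label{RM:top-proof}
The quadruple $\rho=(n+1,n,n,-1)$ is used only in Step~2 of Lemma~\ref{LM:phi}, with $t=n+1$. There $Y_{\rho,\emptyset}\subseteq E(A,A)$, and $\phi=1$ on $Y_{\rho,\emptyset}$. If $H_{\rho,\emptyset}$ is an $(\alpha,\beta')$-skeleton expander and $w(A)\le\alpha/\beta'$, then these faces contribute at most $2\alpha w(A)$, and the rest of the proof is unchanged. This justifies Remark~\ref{RM:top}.
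\end{remark}

\end{document}
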